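# Gaussian lower bounds for the non-cutoff Boltzmann equation without pointwise hydrodynamic bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that classical solutions of the non-cutoff Boltzmann equation in dimensions two and three immediately acquire a Gaussian lower bound. The result holds for all $\gamma>-d$ and $s\in(0,1)$, and it allows vacuum. The only conditional assumption is that the velocity moment of order $(\gamma+2s)_+$ lies in $L^q_{t,x}$ for an explicit finite $q$. For very soft potentials this is a condition on the mass density alone. On the torus the bound is uniform in time and requires only a lower bound on the total mass. In higher dimensions we prove the Gaussian bound away from vacuum.

## 1. Introduction

Let $d\ge2$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. The Boltzmann equation is $\mathcal Tf=Q(f,f)$, where

$$Q(F,G)(v)=\int_{\mathbb R^d}\int_{\mathbb S^{d-1}}\big[F(v_*')G(v')-F(v_*)G(v)\big]\,|v-v_*|^\gamma\, b(\cos\theta)\,d\sigma\,dv_*,$$

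$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.$$

We make the usual symmetrization $\sigma\to-\sigma$, which leaves $Q(f,f)$ unchanged, and assume

$$\gamma>-d,\qquad 0<s<1,\qquad b(\cos\theta)\asymp\theta^{-(d-1)-2s}\,\mathbf 1_{\{\theta\le\pi/2\}}.$$

### 1.1. Known results

Lower bounds go back to Carleman [Ca]. For cutoff kernels, Gaussian lower bounds were proved by Pulvirenti and Wennberg [PW] in the homogeneous case, by Mouhot [Mo] on the torus, and by Briant [Br] and Su [Su] in domains. See [HJKLP] for a recent result on cutoff hard potentials. Without cutoff, [Mo, Br, Su] obtain bounds weaker than Gaussian.

To my knowledge, the best results without cutoff are the following two.

**Imbert, Mouhot and Silvestre [IMS].** Let $x\in\mathbb T^d$ and $\gamma+2s\in[0,2]$. Suppose that at every $(t,x)$,

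$$0<\underline m\le\int f\,dv\le M_0,\qquad \int f|v|^2dv\le E_0,\qquad\int f\log f\,dv\le H_0. \tag{1.1}$$

Then $f\ge a_1(t)e^{-a_2(t)|v|^2}$. For very soft potentials, $\gamma+2s<0$, they need an additional $L^\infty$ bound on $f$. They remark that it would be desirable to replace the lower bound in (1.1) by a lower bound on the total mass.

**Henderson, Snelson and Tarfulea [HST].** Let $x\in\mathbb R^3$ and $\gamma\in(-3,1)$. Suppose that $f(0)\ge\delta$ on a product of balls and that $\sup_{t,x}\int f\langle v\rangle^{\max(2,\gamma+2s)}dv<\infty$. If $\gamma+2s<0$, suppose also that

$$\sup_{t,x}\|f(t,x,\cdot)\|_{L^p}<\infty\quad\text{for some }p>3/(3+\gamma+2s). \tag{1.2}$$

Then a Gaussian lower bound holds locally uniformly on $(0,T]\times\mathbb R^3$, with constants depending on $T$.

### 1.2. New results

Write $z=(t,x)$ and set

$$\kappa=(\gamma+2s)_+,\qquad \mathcal M(z)=1+\int f(z,v)\langle v\rangle^\kappa dv,\qquad q=\frac{200\,d}{s}.$$

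A *classical supersolution* on $[0,T)\times\Omega$ is a continuous function $f\ge0$ on $[0,T)\times\Omega\times\mathbb R^d$ that, for $t>0$, is $C^1$ in all variables and $C^2$ in $v$, and satisfies $\mathcal M<\infty$ and $\mathcal Tf\ge Q(f,f)$ almost everywhere. The meaning of $Q(f,f)$ is recalled in §2.1. No boundary condition is imposed.

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, let $T<\infty$, and let $M,\delta>0$. Let $f$ be a classical supersolution on $[0,T)\times\Omega$ with*

$$\|\mathcal M\|_{L^q((0,T)\times\Omega)}\le M. \tag{1.3}$$

*Assume one of the following.*

**(I)** *$d\in\{2,3\}$ and*

$$\big|\{(x,v)\in\Omega\times B_{1/\delta}: f(0,x,v)\ge\delta\}\big|\ge\delta. \tag{1.4}$$

**(II)** *$d\ge2$ and $|\{v\in B_{1/\delta}:f(z,v)\ge\delta\}|\ge\delta$ for every $z\in[0,T)\times\Omega$.*

*Then for each $\tau\in(0,T)$ and each compact $K\subset\Omega$ there are $a_1,a_2>0$ such that*

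$$f(t,x,v)\ge a_1e^{-a_2|v|^2}\qquad\text{on }[\tau,T)\times K\times\mathbb R^d .$$

*The constants depend only on $d$, the collision kernel, $\Omega,T,M,\delta,\tau$ and $K$.*

**Corollary 2 (total mass suffices, uniformly in time).** *Let $d\in\{2,3\}$ and $T\le\infty$, and let $f$ be a classical supersolution on $[0,T)\times\mathbb T^d$. Assume $\|\mathcal M\|_{L^q(I\times\mathbb T^d)}\le M$ for every interval $I\subset[0,T)$ of length at most $1$. Assume also that for all $t$,*

$$\iint f\,dx\,dv\ge\underline m>0,\qquad\iint f|v|^2dx\,dv\le E_0,\qquad\iint f\log f\,dx\,dv\le H_0. \tag{1.5}$$

*Then for each $\tau>0$ we have $f\ge a_1e^{-a_2|v|^2}$ on $[\tau,T)\times\mathbb T^d\times\mathbb R^d$. The constants depend only on $d$, the kernel, $\tau,M,\underline m,E_0,H_0$, and not on $T$.*

For solutions obeying the conservation laws and the H-theorem, (1.5) is a condition on the initial datum only.

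**Corollary 3 (very soft potentials in every dimension).** *Let $d\ge2$ and $\gamma+2s\le2$. Let $f$ be a classical supersolution on $[0,T)\times\mathbb T^d$ or $[0,T)\times\mathbb R^d$ satisfying (1.1). Then for each $\tau>0$ we have $f\ge a_1e^{-a_2|v|^2}$ for all $t\in[\tau,T)$ and all $x,v$. The constants depend only on $d$, the kernel, $\tau$ and the constants in (1.1).*

These results go beyond [IMS] and [HST] in three ways.

1. Very soft potentials are covered without (1.2) or any other $L^p_v$ bound with $p>1$. In that range (1.3) involves only the mass density.
2. In case (I), no hydrodynamic quantity is assumed to be bounded pointwise, from above or from below.
3. Corollary 2 makes the relaxation asked for in [IMS], for $d\le3$, with constants uniform in time. In particular, on $\mathbb T^3$ and for $\gamma+2s\le 2$, the upper bounds in (1.1) and a lower bound on the total mass imply the no-vacuum hypothesis of the conditional regularity theory [IS2], uniformly for $t\ge\tau$.

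Maxwellians show that Gaussian decay is optimal. The exponent $q$ is not optimized. One step of the proof uses compactness, so $a_1$ and $a_2$ are not explicit. We do not treat vacuum when $d\ge4$, nor bounds up to $\partial\Omega$.

### 1.3. Method

In [IMS, HST] the nonnegative term produced by the cancellation lemma is discarded. We keep it, because it absorbs the collisions with small relative velocity, which are the reason for (1.2). This gives an $L^1$ Caccioppoli inequality that needs no ellipticity (§3).

From that inequality we deduce that $\{f<\ell\}$ has small measure when $\ell$ is small (§4). A De Giorgi iteration then gives a pointwise bound (§5), with Serre's compensated integrability [Se1] in place of velocity averaging. For De Giorgi's method in nonlocal and kinetic settings, see [CCV, GIMV, IS1].

Near vacuum the ellipticity at level $\ell$ is only of size $\ell$. The iteration then requires $|\{f<\ell\}|\le\ell^p$ for a large $p$. In §6 we show that roughly squaring the level raises this measure to a power close to $3d/(2d-2)$. That power exceeds $2$ exactly when $d\le3$, and so the required smallness is eventually reached. The final spreading in $v$ follows the scheme of [Ca, PW, Mo, IMS].

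**Conventions.** Decreasing $\delta$, we assume $\delta\le\min(1,|B_1|/2)$ and that (1.4) holds in case (II) as well. We put $\mathcal O=(0,T)\times\Omega$ and $\iota=1-1/q$. The positive constants $c,C,N$ may change from line to line. They depend only on the *data*, meaning the quantities listed at the end of Theorem 1.

## 2. Preliminaries

### 2.1. The collision operator

Let $Q^+$ denote the gain term, with values in $[0,\infty]$ for nonnegative arguments. A subscript $\varepsilon$ means that $b$ is replaced by $b\mathbf 1_{\{\theta>\varepsilon\}}$.

Put $v'=v+h$ and $v_*'=v+w$, so that $h\perp w$ and $\tan(\theta/2)=|h|/|w|$. The measure

$$d\pi(h,w)=\delta_0(h\cdot w)\,dh\,dw=|w|^{-1}\,d\mathcal H^{d-1}|_{w^\perp}(h)\,dw$$

is symmetric in $(h,w)$. Carleman's representation (see [Si, Lemma A.1]) reads

$$Q^+(F,G)(v)=\int F(v+w)\,G(v+h)\,k(h,w)\,d\pi, \tag{2.1}$$

$$k=2^{d-1}(|h|^2+|w|^2)^{\frac{\gamma+2-d}2}\,b(\cos\theta)\asymp|w|^{\gamma+2s+1}|h|^{-(d-1)-2s}\mathbf 1_{\{|h|\le|w|\}}.$$

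In particular,

$$|w|^{-1}\int_{w^\perp}\min(1,|h|^2)\,k\,dh\le C\min(|w|^{\gamma+2},|w|^{\gamma+2s}). \tag{2.2}$$

Fix $z$ with $\mathcal M(z)<\infty$. Let

$$\nu(v)=\int f(v_*)|v-v_*|^\gamma dv_*,\qquad \Delta_hG(v)=G(v+h)+G(v-h)-2G(v).$$

The cancellation lemma [ADVW] and the evenness of $k$ in $h$ give

$$Q_\varepsilon(f,G)(v)=\frac12\int f(v+w)\,\Delta_hG(v)\,k_\varepsilon\,d\pi+c_\varepsilon\,\nu(v)G(v), \tag{2.3}$$

where

$$c_\varepsilon=\int_{\{\theta>\varepsilon\}}b(\cos\theta)\big(\cos^{-d-\gamma}(\theta/2)-1\big)d\sigma\ \uparrow\ c_0\in(0,\infty)\quad\text{as }\varepsilon\downarrow0 .$$

Since $f(z,\cdot)$ is nonnegative and $C^2$, the quotient $\Delta_hf(v)/\min(1,|h|^2)$ is bounded below, locally uniformly in $v$. By (2.2) and (2.3), the limit $Q(f,f):=\lim_{\varepsilon\to0}Q_\varepsilon(f,f)$ exists in $(-\infty,\infty]$. This is the usual principal value. The same lower bound and dominated convergence give

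$$\big(Q_\varepsilon(f,f)-Q(f,f)\big)_+\to0\quad\text{in }L^1_{\rm loc}(dv). \tag{2.4}$$

### 2.2. Three facts about the gain term

The first is the classical spreading estimate, with an exceptional set allowed.

**Lemma 2.1.** *Let $P\subset\mathbb R^d$ be measurable, $0<\xi\le1/10$ and $|v-v_0|\le\sqrt2(1-\xi)r$. Then*

$$Q^+(\mathbf 1_P,\mathbf 1_P)(v)\ge r^\gamma\big(c\,\xi^{2d-1}r^d-C|B_r(v_0)\setminus P|\big).$$

*In particular, there is $\varepsilon_0>0$ such that $|B_r(v_0)\setminus P|\le\varepsilon_0r^d$ implies $Q^+(\mathbf 1_P,\mathbf 1_P)\ge cr^{d+\gamma}$ on $B_{5r/4}(v_0)$.*

*Proof.* By translation, scaling and rotation, assume $v_0=0$, $r=1$ and $v=-a(e_1+e_2)$ with $0\le a\le1-\xi$. Let $h_0=\max(a,\frac12)e_1$ and $w_0=\max(a,\frac12)e_2$. Then $|v+h_0|\le1-\xi$ and $|v+w_0|\le1-\xi$.

Put $E=B_{\xi/8}(h_0)\times B_\xi(w_0)$. For $h\in B_{\xi/8}(h_0)$ we have $\operatorname{dist}(w_0,h^\perp)\le\xi/4$. Hence $\pi(E)\ge c\xi^{2d-1}$.

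On $E$ we have $v+h,v+w\in B_1$ and $\frac14\le|h|,|w|\le2$. Thus $k(h,w)+k(w,h)\ge c$ on $E$, and both marginals of $\pi|_E$ have bounded densities. Symmetrizing (2.1) gives

$$Q^+(\mathbf 1_P,\mathbf 1_P)(v)\ge c\big(\pi(E)-C|B_1\setminus P|\big).$$

For the last assertion take $\xi=1/10$. ∎

The second is a variant of the cone of non-degeneracy of [Si].

**Lemma 2.2.** *There is $c_1\in(0,\min(\delta,\frac12)]$ with the following property. Let $R\ge1$, $v\in B_R$ and $0<\rho\le c_1$. Suppose that*

$$P_*\subset B_{1/\delta},\qquad|P_*|\ge\delta,\qquad|B_\rho(v)\setminus P|\le c_1\rho^d/R .$$

*Then $Q^+(\mathbf 1_{P_*},\mathbf 1_P)(v)\ge cR^{-d-1}\rho^{-2s}$.*

*Proof.* Define $r_0$ by $|B_{r_0}|=\delta/2$. Let $E=(P_*-v)\setminus B_{r_0}$ and $J(e)=\mathcal H^{d-1}(E\cap e^\perp)$. Then $J\le C$. On $E$ we have $r_0\le|w|\le CR$, so $|w|^{\gamma+2s+1}\ge cR^{-d}$ there, and

$$\int_{\mathbb S^{d-1}}J(e)\,de=|\mathbb S^{d-2}|\int_E\frac{dw}{|w|}\ge\frac cR .$$

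For $\rho\le r_0$, (2.1) gives

$$Q^+(\mathbf 1_{P_*},\mathbf 1_P)(v)\ge\frac{c}{R^{d}\rho^{d+2s}}\int_{B_\rho}\mathbf 1_P(v+h)J\Big(\frac h{|h|}\Big)dh\ge\frac{c}{R^{d}\rho^{d+2s}}\Big(\frac{c\rho^d}R-C|B_\rho(v)\setminus P|\Big).$$

Now take $c_1$ small. ∎

The third says that a set which is almost closed under collisions is almost empty or almost full. We use **Lions' theorem** ([Li]; see also [BD, MV]). Let $Q^+_\circ$ be the gain term of a kernel $\Phi(|v-v_*|)b_\circ(\cos\theta)$, where $\Phi\in C_c^\infty(0,\infty)$ and $b_\circ\in C_c^\infty(0,1)$ are nonnegative. Then

$$\|Q_\circ^+(F,F)\|_{H^{(d-1)/2}}\le C_\circ\|F\|_{L^1}\|F\|_{L^2}.$$

**Lemma 2.3.** *For all $R,\eta>0$ there is $\eta'>0$ such that, for measurable $P\subset B_R$,*

$$\int_{B_R\setminus P}\min\big(1,Q^+(\mathbf 1_P,\mathbf 1_P)\big)dv\le\eta'\quad\Longrightarrow\quad\min(|P|,|B_R\setminus P|)\le\eta .$$

*Proof.* Otherwise there are sets $P_n$ for which the integral tends to $0$ and $\mathbf 1_{P_n}\overset*\rightharpoonup u$ in $L^\infty(B_R)$, with $u\not\equiv0$ and $u\not\equiv1$.

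Take a kernel as in Lions' theorem. Since $\mathbf 1_{P_n}\otimes\mathbf 1_{P_n}\overset*\rightharpoonup u\otimes u$, the functions $Q_\circ^+(\mathbf 1_{P_n},\mathbf 1_{P_n})$ converge weakly to $Q_\circ^+(u,u)$. By Lions' theorem they converge strongly in $L^2(B_R)$. They are also bounded by a fixed multiple of $\min(1,Q^+(\mathbf 1_{P_n},\mathbf 1_{P_n}))$. Therefore

$$\int_{B_R}(1-u)\,Q^+_\circ(u,u)\,dv=0 .$$

Let $P=\{u>0\}$, and let the sets $\{\Phi>0\}$ and $\{b_\circ>0\}$ exhaust $(0,\infty)$ and $(0,1)$. We find that $u=1$ a.e. on $B_R\cap\{Q^+(\mathbf 1_P,\mathbf 1_P)>0\}$. By Lemma 2.1,

$$|B_r(v_0)\setminus P|\le\varepsilon_0r^d\quad\Longrightarrow\quad u=1\text{ a.e. on }B_{5r/4}(v_0)\cap B_R .$$

By Lebesgue's density theorem, the premise holds for some ball contained in $B_R$. Using the implication repeatedly, we move the centre of this ball to $0$ in steps of length at most $r/4$, and then enlarge the radius. This gives $u\equiv1$, a contradiction. ∎

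### 2.3. Compensated integrability

We use **Serre's inequality** [Se1, Theorem 2.3] in the following form. Let $\mathbf A$ be a bounded, compactly supported field of symmetric positive semidefinite $(d+1)\times(d+1)$ matrices on $\mathbb R^{1+d}$, whose row-wise divergence is a finite measure. Then

$$\int(\det\mathbf A)^{1/d}dz\le C_d\,\|\operatorname{Div}\mathbf A\|^{1+1/d}, \tag{2.5}$$

where $\|\cdot\|$ denotes total variation.

For a compactly supported measurable $g:\mathbb R^{1+d}\times\mathbb R^d\to[0,1]$, set

$$\lambda_g(z)=\int g\,dv,\qquad\mathbf A_g(z)=\int(1,v)\otimes(1,v)\,g\,dv .$$

Define also

$$\alpha=\frac3{d+2},\qquad\beta=1-\alpha+\frac1d .$$

Part (b) of the next lemma is in the spirit of the mixed determinant estimates of [Se2].

**Lemma 2.4.** *Let $g,\tilde g$ be as above, with $\|\operatorname{Div}\mathbf A_g\|\le D$ and $\|\operatorname{Div}\mathbf A_{\tilde g}\|\le\tilde D$.*

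*(a) $\int\lambda_g^{1+3/d}dz\le CD^{1+1/d}$.*

*(b) If $\tilde g=0$ for $|v|\ge2$ and $\lambda_{\tilde g}\ge\varepsilon_0/2$ on a set $Z$, then $\int_Z\lambda_g\,dz\le C\tilde D^\alpha D^\beta$.*

*Proof.* We may assume $D,\tilde D>0$.

(a) Suppose $\lambda=\lambda_g(z)>0$. Let $\bar v$ and $\Sigma$ be the mean and covariance of the probability density $g/\lambda\le1/\lambda$. Then $\det\mathbf A_g=\lambda^{d+1}\det\Sigma$. By Markov's inequality, the ellipsoid $\{(v-\bar v)\cdot\Sigma^{-1}(v-\bar v)\le2d\}$ has probability at least $1/2$. Its volume is therefore at least $\lambda/2$, so $\det\Sigma\ge c\lambda^2$. Hence $\det\mathbf A_g\ge c\lambda^{d+3}$, and (2.5) gives (a).

(b) On $Z$, the matrix $\mathbf A_{\tilde g}$ has determinant bounded below and trace bounded above. So $\mathbf A_{\tilde g}\ge cI$ there. For $y>0$ it follows that on $Z$,

$$\det(\mathbf A_g+y\mathbf A_{\tilde g})\ge(cy)^d\operatorname{tr}\mathbf A_g\ge(cy)^d\lambda_g .$$

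Apply (2.5) to $\mathbf A_g+y\mathbf A_{\tilde g}$ with $y=D/\tilde D$. This gives $\int_Z\lambda_g^{1/d}\le CD^{1/d}\tilde D$.

Since $1=\alpha/d+(1-\alpha)(1+3/d)$, Hölder's inequality and (a) give

$$\int_Z\lambda_g\le C\,(D^{1/d}\tilde D)^\alpha\,(D^{1+1/d})^{1-\alpha}=C\tilde D^\alpha D^\beta.\qquad∎$$

## 3. A Caccioppoli inequality

Let $\Gamma\ge1$. Let $\zeta:\mathbb R^{1+2d}\to[0,1]$ satisfy $\|\zeta\|_{C^2}\le\Gamma$ and vanish for $|v|\ge\Gamma$. For $\ell>0$ define

$$\phi=\zeta^d,\qquad g=(\phi-f/\ell)_+,\qquad S=\{g>0\},\qquad G_\ell=\ell^{-1}Q^+\big(f,(f-\ell)_+\big).$$

Write $S_z=\{v:(z,v)\in S\}$.

**Lemma 3.1.** *For a.e. $z\in\mathcal O$ and every nonnegative $\psi\in C^2_b(\mathbb R^d)$,*

$$\int\psi\,\mathcal Tg\,dv+\int_{S_z}\psi\Big(G_\ell+\frac{c_0}4\nu\phi\Big)dv\le C\Gamma^N\|\psi\|_{C^2}\,\mathcal M\,|S_z|+C\|\nabla\psi\|_{C^1}\int_{S_z}\nu\phi\,dv. \tag{3.1}$$

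*Proof.* Take $\varepsilon$ so small that $c_\varepsilon\ge c_0/2$.

*Step 1.* We claim that for $|v|\le\Gamma$,

$$Q_\varepsilon(f,\phi)\ge\frac{c_0}4\nu\phi-C\Gamma^N\mathcal M. \tag{3.2}$$

We split the integral in (2.3) at $|w|=1$. Since $|\Delta_h\phi|\le C\Gamma^2\min(1,|h|^2)$, estimate (2.2) shows that the part $|w|\ge1$ is at least $-C\Gamma^{2+\kappa}\mathcal M$.

By convexity of $y\mapsto y^d$ on $[0,\infty)$,

$$\Delta_h\phi\ge d\,\zeta^{d-1}\Delta_h\zeta\ge-C\Gamma\zeta^{d-1}|h|^2 .$$

By (2.2) and Young's inequality, the part $|w|\le1$ is therefore at least

$$-\int_{B_1}f(v+w)|w|^\gamma\,C\Gamma\zeta^{d-1}|w|^2dw\ \ge\ -\int_{B_1}f(v+w)|w|^\gamma\Big(\frac{c_0}4\zeta^d+C\Gamma^d|w|^{2d}\Big)dw ,$$

where $\zeta$ is evaluated at $(z,v)$. As $\gamma+2d>0$, this is at least $-\frac{c_0}4\nu\phi-C\Gamma^d\mathcal M$. Adding the term $c_\varepsilon\nu\phi$ proves (3.2).

*Step 2.* Write $f/\ell=\phi-g+F$ with $F=(f/\ell-\phi)_+$. Then $F\ge(f-\ell)_+/\ell$. Also $F=0$ on $S$, so $Q_\varepsilon(f,F)=Q^+_\varepsilon(f,F)$ there. Put

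$$e_\varepsilon=\ell^{-1}\big(Q_\varepsilon(f,f)-Q(f,f)\big)_+ .$$

Almost everywhere on $S$,

$$\mathcal Tg\le\mathcal T\phi-Q_\varepsilon(f,\phi)+Q_\varepsilon(f,g)-Q_\varepsilon^+(f,F)+e_\varepsilon .$$

The function $g$ is locally Lipschitz, so $\mathcal Tg=0$ a.e. outside $S$. There we also have $Q_\varepsilon(f,g)\ge0$. Using (3.2) and $|\mathcal T\phi|\le C\Gamma^2$, we obtain a.e.

$$\mathcal Tg+\mathbf 1_S\Big(Q_\varepsilon^+(f,F)+\frac{c_0}4\nu\phi\Big)\le Q_\varepsilon(f,g)+\mathbf 1_S\big(C\Gamma^N\mathcal M+e_\varepsilon\big). \tag{3.3}$$

*Step 3.* The usual weak formulation reads

$$\int\psi\,Q_\varepsilon(f,g)\,dv=\iint g(v)f(v_*)|v-v_*|^\gamma\int_{\{\theta>\varepsilon\}}b\,\big(\psi(v')-\psi(v)\big)\,d\sigma\,dv_*\,dv .$$

All these integrals converge absolutely.

Let $u=|v-v_*|$. For fixed $\theta$, the vector $v'-v$ has length $u\sin(\theta/2)$ and azimuthal mean $-\sin^2(\theta/2)(v-v_*)$. By Taylor's formula, the azimuthal mean of $\psi(v')-\psi(v)$ is bounded in absolute value by

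$$C\|\nabla\psi\|_{C^1}\theta^2\quad\text{if }u\le1,\qquad\qquad C\|\psi\|_{C^2}\min(1,u^2\theta^2)\quad\text{if }u\ge1 .$$

The $\sigma$-integral is thus bounded by $C\|\nabla\psi\|_{C^1}$ in the first case and by $C\|\psi\|_{C^2}u^{2s}$ in the second. Since $g\le\phi\mathbf 1_S$,

$$\int\psi\,Q_\varepsilon(f,g)\,dv\le C\|\nabla\psi\|_{C^1}\int_{S_z}\nu\phi\,dv+C\Gamma^\kappa\|\psi\|_{C^2}\,\mathcal M\,|S_z| .$$

Multiply (3.3) by $\psi$ and integrate in $v$. Then let $\varepsilon\to0$, using (2.4) and monotone convergence. ∎

**Proposition 3.2.** *Let $t_1\in(0,T)$, and suppose that $\operatorname{supp}\zeta\cap\{t\le t_1\}$ is a compact subset of $\mathcal O\times\mathbb R^d$. Set $g=0$ for $t\ge t_1$ and for $z\notin\mathcal O$, and let $S=\{g>0\}$ for this truncated function. Then*

$$\int_SG_\ell\,dz\,dv+\|\operatorname{Div}\mathbf A_g\|\le C\Gamma^N|S|^\iota .$$

*Proof.* For nonnegative $\psi\in C_b^2$, consider the distribution

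$$H_\psi=\partial_t\int\psi g\,dv+\nabla_x\cdot\int v\,\psi g\,dv\quad\text{on }\mathbb R^{1+d}.$$

It is the sum of the bounded function $\mathbf 1_{\{t<t_1\}}\int\psi\,\mathcal Tg\,dv$ and a nonpositive finite measure on $\{t=t_1\}$. Its total integral is zero, because it is the divergence of a compactly supported field.

Take $\psi=1$. The last term of (3.1) then vanishes. Integrating in $z$ and using Hölder's inequality with (1.3), we get

$$\int_S\Big(G_\ell+\frac{c_0}4\nu\phi\Big)\le C\Gamma^N\int_S\mathcal M\le C\Gamma^{N}|S|^\iota .$$

For general $\psi\ge0$, this estimate and (3.1) give

$$\|H_\psi\|=2\|(H_\psi)_+\|\le C\Gamma^N\|\psi\|_{C^2}|S|^\iota .$$

Choose $\psi_j\ge0$ equal to $2\Gamma+v_j$ on $B_\Gamma$, with $\|\psi_j\|_{C^2}\le C\Gamma$. The components of $\operatorname{Div}\mathbf A_g$ are $H_1$ and $H_{\psi_j}-2\Gamma H_1$ for $1\le j\le d$. ∎

## 4. Positivity in measure

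This section holds in every dimension and uses only (1.3) and (1.4).

**Proposition 4.1.** *For every $\eta>0$ there is $m\in(0,1]$, depending only on $\eta$ and the data, such that $|\{f<m\}\cap(\mathcal O\times B_2)|\le\eta$.*

*Proof.* Otherwise there are supersolutions $f_n$, with the same data, such that $|\{f_n<1/n\}\cap(\mathcal O\times B_2)|>\eta$. In this proof constants may also depend on the cutoffs, but not on $n$.

Pass to a subsequence such that $\mathcal M_n\rightharpoonup\overline{\mathcal M}$ in $L^q(\mathcal O)$ and, for every $j\in\mathbb N$, $\mathbf 1_{\{f_n<2^{-j}\}}\overset*\rightharpoonup\chi_j$ in $L^\infty(\mathcal O\times\mathbb R^d)$. The $\chi_j$ decrease to a limit $\chi$, and

$$\int_{\mathcal O\times B_2}\chi\ge\eta. \tag{4.1}$$

The weak-$*$ topology is metrizable on bounded sets. So if $\ell_n=8^{-j(n)}$ tends to zero slowly enough, the indicators of $\{f_n<\ell_n^2\}$, $\{f_n<\ell_n\}$ and $\{f_n<\ell_n^{1/3}\}$ all converge weakly-$*$ to $\chi$. Consequently,

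$$\mathbf 1_{\{\ell_n^2\le f_n<\ell_n^{1/3}\}}\to0\quad\text{in }L^1_{\rm loc}. \tag{4.2}$$

Put $u_n=\mathbf 1_{\{f_n<\ell_n\}}$. Below, $U=I\times D$, where $I\Subset(0,T)$ is any open interval and $D\Subset\Omega$ is any open ball. When applying Proposition 3.2 we use cutoffs compactly supported in $\mathcal O\times\mathbb R^d$, with $t_1$ beyond their support.

*Step 1: $\chi$ does not depend on $v$.* Fix $R\ge1$ and let $P_n(z)=\{v\in B_R:f_n(z,v)\ge\ell_n^{1/3}\}$. For large $n$, the function $G_{\ell_n}$ associated with $f_n$ satisfies

$$G_{\ell_n}\ge\tfrac12\ell_n^{-1/3}Q^+(\mathbf 1_{P_n},\mathbf 1_{P_n}).$$

Proposition 3.2, with $\zeta=1$ on $U\times B_R$, gives

$$\int_{U\times B_R}u_n\,Q^+(\mathbf 1_{P_n},\mathbf 1_{P_n})\le C\ell_n^{1/3}.$$

Together with (4.2), this shows

$$\int_U\int_{B_R\setminus P_n(z)}\min\big(1,Q^+(\mathbf 1_{P_n},\mathbf 1_{P_n})\big)\,dv\,dz\to0 .$$

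By Lemma 2.3 and (4.2) again,

$$\min\Big(\int_{B_R}u_n\,dv,\ \int_{B_R}(1-u_n)\,dv\Big)\to0\quad\text{in measure on }U .$$

Let $V_n=\{z:\int_{B_1}u_n\,dv>|B_1|/2\}$. Wherever the minimum above is less than $|B_1|/2$, it equals its second entry if $z\in V_n$ and its first entry otherwise. Hence

$$u_n-\mathbf 1_{V_n}\to0\quad\text{in }L^1_{\rm loc}(\mathcal O\times\mathbb R^d). \tag{4.3}$$

In particular $\chi=\chi(z)$ is the weak-$*$ limit of $\mathbf 1_{V_n}$.

*Step 2: $\chi$ is an indicator function.* Fix $\bar v\in\mathbb R^d$. Choose $\zeta$ so that, for $z\in U$, $\phi(z,v)=\phi_0(v)$ with $\phi_0\not\equiv0$ radial about $\bar v$. Let $g_n=(\phi-f_n/\ell_n)_+$. By (4.2) and (4.3),

$$g_n-\phi_0\mathbf 1_{V_n}\to0\quad\text{in }L^2(U\times\mathbb R^d). \tag{4.4}$$

Thus on $U$ we have $\mathbf A_{g_n}=\mathbf 1_{V_n}\mathbf A_0+\mathbf E_n$, where $\mathbf A_0$ is a constant positive definite matrix and $\mathbf E_n\to0$ in $L^2(U)$. Therefore

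$$\mathbf A_0\nabla_z\mathbf 1_{V_n}=\operatorname{Div}\mathbf A_{g_n}-\operatorname{Div}\mathbf E_n\quad\text{in }U .$$

By Proposition 3.2, the first term on the right is a bounded sequence of measures. Fix $1<p_0<1+1/d$, so that measures embed compactly in $W^{-1,p_0}(U)$. Then both $\mathbf 1_{V_n}$ and $\nabla_z\mathbf 1_{V_n}$ are precompact in $W^{-1,p_0}(U)$. By Nečas' inequality

$$\|u\|_{L^{p_0}(U)}\le C\big(\|u\|_{W^{-1,p_0}(U)}+\|\nabla u\|_{W^{-1,p_0}(U)}\big),$$

the sequence $\mathbf 1_{V_n}$ is precompact in $L^{p_0}(U)$. Hence $\chi\in\{0,1\}$ a.e.

*Step 3: $\chi$ depends only on $t$ and is nonincreasing.* By (3.1) with $\psi=1$, we have $\int\mathcal Tg_n\,dv\le C\mathcal M_n$. Passing to the limit with (4.4),

$$(\partial_t+\bar v\cdot\nabla_x)\chi\le C\,\overline{\mathcal M}\quad\text{in }\mathcal D'(U).$$

So on almost every line of direction $(1,\bar v)$ in $U$, $\chi$ agrees a.e. with the sum of a nonincreasing function and a continuous function. Since $\chi$ takes only the values $0$ and $1$, it is itself nonincreasing on such a line.

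The vector $\bar v$ is arbitrary. By Fubini's theorem, $\chi(t',x')\le\chi(t,x)$ for a.e. pair of points of $U$ with $t'>t$. As $I$ is arbitrary, there is $t_D\in[0,T]$ with $\chi=\mathbf 1_{\{t<t_D\}}$ a.e. on $(0,T)\times D$. Overlapping balls have the same $t_D$, and $\Omega$ is connected. Hence $\chi=\mathbf 1_{\{t<t_*\}}$ a.e. on $\mathcal O$ for a single $t_*$. By (4.1), $t_*>0$.

*Step 4: contradiction with the initial datum.* Choose $\zeta=\zeta(x,v)$, compactly supported in $\Omega\times\mathbb R^d$ and equal to $1$ on $\Omega\times B_{1/\delta}$ except on a set of measure at most $\delta/2$. Let

$$y_n(t)=\iint\min(\phi,f_n/\delta)\,dx\,dv=\iint\big[\phi-(\phi-f_n/\delta)_+\big]\,dx\,dv .$$

By (1.4), $y_n(0)\ge\delta/2$. By (3.1) with $\psi=1$ and $\ell=\delta$,

$$y_n(t)\ge\frac\delta2-C\int_0^t\!\!\int_\Omega\mathcal M_n\ge\frac\delta2-Ct^\iota .$$

On the other hand, $\min(\phi,f_n/\delta)\le(1-u_n)+\ell_n/\delta$ on the support of $\phi$, and $u_n\overset*\rightharpoonup1$ on $\{t<t_*\}$. So $\int_0^{t_*}y_n\,dt\to0$. Since $y_n\ge0$, this contradicts the previous inequality for small $t$. ∎

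## 5. A De Giorgi lemma

Fix $(t_1,x_1)\in[\tau,T)\times K$ and let $L=\frac14\min(1,\tau,\operatorname{dist}(K,\partial\Omega))$. For $\frac12\le r\le2$ define

$$U_r=(t_1-rL,\,t_1)\times B_{rL}(x_1),\qquad W(\ell,r,R)=\big|\{f<\ell\}\cap(U_r\times B_R)\big| .$$

No constant below depends on $(t_1,x_1)$.

Call $(r,R,\omega)$ *admissible* if $0<\omega\le\frac12$, $\frac12+\omega\le r\le2$ and $R\ge1+\omega$. The symbol $\Theta$ denotes any quantity of the form $C(R/\omega)^N$ with $C\geq1$.

For an admissible triple, choose a cutoff $\zeta$ with $\Gamma=CR\omega^{-2}$ that equals $1$ on $U_{r-\omega/2}\times B_{R-\omega/2}$ and, for $t\le t_1$, is supported in the closure of $U_r\times B_R$. Let $g_\ell$ be the truncated function of Proposition 3.2 at level $\ell$. That proposition gives

$$\int_{\{f<\ell\}\cap(U_{r-\omega}\times B_{R-\omega})}G_\ell\ +\ \|\operatorname{Div}\mathbf A_{g_\ell}\|\le\Theta\,W(\ell,r,R)^\iota. \tag{5.1}$$

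Set $\vartheta=\dfrac{s}{d(3+2s)}$. Since $q\ge2+1/\vartheta$, we have $\iota(1+2\vartheta)\ge1+\vartheta$.

**Lemma 5.1.** *There are constants $c_2,N_2>0$ with the following property. Let $(r,R,\omega)$ be admissible and $\ell,\ell_*\in(0,1]$. Assume either*

*(a) $\ell_*=\ell$, or*

*(b) $|\{v\in B_{1/\delta}:f(z,v)\ge\ell_*\}|\ge\delta$ for every $z\in U_r$.*

*If $W(\ell,r,R)\le c_2(\omega/R)^{N_2}\ell_*^{1/\vartheta}$, then $f\ge\ell/2$ on $U_{r-\omega}\times B_{R-\omega}$.*

*Proof.* Let $W=W(\ell,r,R)$ and $\ell'=(1-\omega)\ell$. We first show that if $W\le1$, then

$$W(\ell',r-\omega,R-\omega)\le\Theta\,\ell_*^{-1}W^{1+\vartheta}. \tag{5.2}$$

We may assume $W>0$. For $z\in U_{r-\omega}$ put

$$P(z)=\{v:f(z,v)\ge(1-\omega/2)\ell\},\qquad\mu(z)=|B_{R-\omega/2}\setminus P(z)| .$$

Then $\mu\le2\lambda_{g_\ell}/\omega$. By Lemma 2.4(a) and (5.1),

$$\int_{U_{r-\omega}}\mu^{1+3/d}\le\Theta\,W^{\iota(1+1/d)}.$$

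Define

$$\rho=c_1\omega\,W^{\iota/(d(3+2s))},\qquad Z=\{z\in U_{r-\omega}:\mu(z)>c_1\rho^d/R\}.$$

Note that $\rho\le\min(c_1,\omega/2)$. We split the set $\{f<\ell'\}\cap(U_{r-\omega}\times B_{R-\omega})$ according to whether $z\in Z$.

The part with $z\in Z$ has measure at most

$$\int_Z\mu\le\Theta\,\rho^{-3}W^{\iota(1+1/d)}\le\Theta\,W^{\iota(1+2\vartheta)}.$$

Now let $z\notin Z$. There is a set $P_*\subset B_{1/\delta}$ with $|P_*|\ge\delta$ on which $f\ge\ell_*/2$. In case (b) this is the hypothesis. In case (a) take $P_*=P(z)\cap B_1$, whose measure is at least $|B_1|-c_1\ge\delta$.

Moreover $(f-\ell')_+\ge\frac{\omega\ell}2\mathbf 1_{P(z)}$. For $v\in B_{R-\omega}$ we have $|B_\rho(v)\setminus P(z)|\le\mu(z)\le c_1\rho^d/R$. So Lemma 2.2 gives

$$G_{\ell'}(z,v)\ge\Theta^{-1}\ell_*\rho^{-2s}.$$

By (5.1) at level $\ell'$, the part with $z\notin Z$ has measure at most

$$\Theta\,\ell_*^{-1}\rho^{2s}W^\iota\le\Theta\,\ell_*^{-1}W^{\iota(1+2\vartheta)}.$$

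This proves (5.2).

Apply (5.2) successively with $\omega_j=2^{-j-1}\omega$, $j\ge0$. The radii decrease to $r-\omega$ and $R-\omega$. The levels stay above $\ell/2$, so in case (a) the value of $\ell_*$ changes by at most a factor $2$. The successive measures $W_j$ satisfy

$$W_{j+1}\le\Theta\,2^{Nj}\ell_*^{-1}W_j^{1+\vartheta}.$$

If $W_0\le(\ell_*/\Theta)^{1/\vartheta}2^{-N/\vartheta^2}$, induction gives $W_j\le2^{-Nj/\vartheta}W_0\to0$. The conclusion follows because $f$ is continuous. ∎

## 6. Small sublevel sets in dimensions two and three

Proposition 4.1 gives no rate, so it does not suffice for Lemma 5.1(a). The next lemma closes this gap. Write $W(\ell,r)=W(\ell,r,r)$ and $p=1+1/\vartheta$. Note that $p\le6d/s$.

**Lemma 6.1.** *Let $d\in\{2,3\}$. There are $\eta_0,m_*\in(0,1)$, depending only on the data, with the following property. If $0<m_0\le m_*$ and $W(m_0,2)\le\eta_0$, then*

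$$W(m,3/2)\le m^p$$

*for some $m\in(0,m_0]$ depending only on $m_0$ and the data.*

*Proof.*

*Step 1: a two-level inequality.* Let $\frac32\le r-\omega<r\le2$ and $0<\ell\le m/4$. We claim that

$$W(\ell/2,r-\omega)\le C\omega^{-N}\Big[\frac\ell{m^2}\,W(\ell,r)^\iota+W(m,r)^{\iota\alpha}\,W(\ell,r)^{\iota\beta}\Big]. \tag{6.1}$$

Let $Z$ be the set of $z\in U_{r-\omega}$ for which $|\{v\in B_{r-\omega}:f(z,v)<m/2\}|>\varepsilon_0$. We split $\{f<\ell/2\}\cap(U_{r-\omega}\times B_{r-\omega})$ according to whether $z\in Z$.

For $z\notin Z$, let $P=\{v:f(z,v)\ge m/2\}$. By Lemma 2.1,

$$G_\ell\ge\frac{m^2}{8\ell}\,Q^+(\mathbf 1_P,\mathbf 1_P)\ge\frac{cm^2}\ell\quad\text{on }B_{r-\omega}.$$

By (5.1), the measure of this part is bounded by the first term in (6.1).

For $z\in Z$ we have $\lambda_{g_m}(z)\ge\varepsilon_0/2$. The part with $z\in Z$ has measure at most $2\int_Z\lambda_{g_\ell}$. Apply Lemma 2.4(b) with $g=g_\ell$ and $\tilde g=g_m$, and use (5.1) at both levels. This gives the second term in (6.1).

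*Step 2: exponents.* Let $\varepsilon_1=1/(10p)$ and define

$$e_0=1,\qquad e_{j+1}=\min(\varepsilon_1+\iota e_j,\ \iota\alpha+\iota\beta e_j).$$

The map $e_j\mapsto e_{j+1}$ is a contraction. Its fixed point is

$$\min\Big(q\varepsilon_1,\ \frac{\iota\alpha}{1-\iota\beta}\Big).$$

The first entry is at least $200/60>3$. For the second entry:

- If $d=3$, then $\alpha=\frac35$, $\beta=\frac{11}{15}$ and $\iota\ge\frac{599}{600}$, so it is at least $\frac{5391}{2411}>2.23$.
- If $d=2$, then $\alpha=\beta=\frac34$ and $\iota\ge\frac{399}{400}$, so it is at least $\frac{1197}{403}>2.9$.

We can therefore fix $J=J(d,s)$ with $e_J\ge2.22$. This is the only place where $d\le3$ is used. Choose $m_*\in(0,1)$ with $2^Jm_*\le1/4$.

*Step 3: iteration.* For $n\ge0$ put

$$m_n=m_0^{(2.1)^n},\qquad\eta_n=\eta_0^{(2.2)^n},\qquad r_n=\tfrac32+2^{-n-1}.$$

Since $2.2>2.1$, there is a least $n_*$ with $\eta_{n_*}\le m_{n_*}^p$. It depends only on $m_0,\eta_0,p$. We prove by induction that

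$$W(m_n,r_n)\le\eta_n\qquad\text{for }0\le n\le n_*. \tag{6.2}$$

The lemma then follows with $m=m_{n_*}$.

The case $n=0$ is the hypothesis. Suppose (6.2) holds for some $n<n_*$. Let $\omega=2^{-n-2}/J$, and for $0\le j\le J$ set

$$\ell_j=2^{J-j}m_{n+1},\qquad X_j=W(\ell_j,r_n-j\omega).$$

Then $\ell_j\le m_n/4$, $X_0\le\eta_n$ and $X_J=W(m_{n+1},r_{n+1})$. Because $n<n_*$, we have $m_n^p<\eta_n$, and so

$$\ell_j/m_n^2\le2^Jm_n^{1/10}\le2^J\eta_n^{\varepsilon_1}.$$

Thus (6.1) gives

$$X_{j+1}\le\Lambda_n\big(\eta_n^{\varepsilon_1}X_j^\iota+\eta_n^{\iota\alpha}X_j^{\iota\beta}\big),\qquad\Lambda_n=C2^{Nn}\ge1 ,$$

with $C$ and $N$ independent of $n$, $m_0$ and $\eta_0$. By induction on $j$, we get $X_j\le(2\Lambda_n)^j\eta_n^{e_j}$. Therefore

$$W(m_{n+1},r_{n+1})\le(2\Lambda_n)^J\,\eta_0^{\,0.02\cdot(2.2)^n}\,\eta_{n+1}.$$

Choose $\eta_0$, depending only on the data, so small that the factor in front of $\eta_{n+1}$ is at most $1$ for all $n\ge0$. This proves (6.2). ∎

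## 7. Proofs of the main results

### Proof of Theorem 1

*Step 1: a lower bound on the unit ball.* We apply Lemma 5.1 with $r=R=\frac32$ and $\omega=\frac12$. Put $c_3=c_23^{-N_2}$.

In case (II), Proposition 4.1 provides $\ell$ with $W(\ell,\frac32,\frac32)\le c_3\delta^{1/\vartheta}$. So Lemma 5.1(b) applies with $\ell_*=\delta$.

In case (I), Proposition 4.1 provides $m_0\le\min(m_*,c_3)$ with $W(m_0,2,2)\le\eta_0$. Lemma 6.1 then gives $m\le m_0$ with

$$W(m,\tfrac32,\tfrac32)\le m^{1+1/\vartheta}\le c_3m^{1/\vartheta}.$$

So Lemma 5.1(a) applies with $\ell=m$.

In both cases there is $\ell_0\in(0,1)$, depending only on the data, such that

$$f\ge\ell_0\quad\text{on }U_1\times B_1. \tag{7.1}$$

*Step 2: spreading in velocity.* Let $r_0=R_0=1$ and define

$$\xi_n=2^{-n-4},\qquad\hat R_n=\sqrt2(1-\xi_n)R_n,\qquad R_{n+1}=\hat R_n-2\xi_n,\qquad r_{n+1}=r_n-2\xi_n .$$

Then $r_n\ge\frac34$ and $R_{n+1}\ge\sqrt2(1-3\xi_n)R_n>R_n$. Hence $c2^{n/2}\le R_n\le2^{n/2}$.

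Suppose $f\ge\ell_n$ on $U_{r_n}\times B_{R_n}$, with $\ell_n\le1$, and let $0<\ell\le\ell_n/2$. By Lemma 2.1 and $R_n^{d+\gamma}\ge1$,

$$G_\ell\ge c\,\xi_n^{2d-1}\ell_n^2/\ell\quad\text{on }U_{r_n}\times B_{\hat R_n}.$$

Apply (5.1) to the triple $(r_n,\hat R_n,\xi_n)$, bounding $W$ on the right by $|U_{r_n}\times B_{\hat R_n}|$. We get

$$W(\ell,r_n-\xi_n,\hat R_n-\xi_n)\le C^{n+1}\ell/\ell_n^2 .$$

Take $\ell=2C_1^{-n-1}\ell_n^2$, where $C_1\ge4$ is large and depends only on the data. The smallness condition of Lemma 5.1 then holds for the triple $(r_n-\xi_n,\hat R_n-\xi_n,\xi_n)$ with $\ell_*=\ell_0$. Hypothesis (b) of that lemma holds by (7.1). Hence

$$f\ge\ell_{n+1}:=C_1^{-n-1}\ell_n^2\quad\text{on }U_{r_{n+1}}\times B_{R_{n+1}}.$$

This recursion gives

$$\log(1/\ell_n)\le2^n\big(\log(1/\ell_0)+2\log C_1\big).$$

Given $v$, let $n$ be the least integer with $|v|<R_n$. Then $2^n\le C(1+|v|^2)$. Since $(t_1,x_1)\in\overline{U_{3/4}}$ and $f$ is continuous,

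$$f(t_1,x_1,v)\ge\ell_n\ge e^{-C(1+|v|^2)}.\qquad∎$$

### Proof of Corollaries 2 and 3

We recall a standard fact. Let $X$ be the torus, or a single point of measure one. Let $F\ge0$ on $X\times\mathbb R^d$ have mass at least $\underline m$, energy at most $E_0$ and entropy at most $H_0$. Since $F(\log F)_-\le|v|^2F+e^{-|v|^2}$, we have $\iint F(\log F)_+\le H_1$ for some $H_1>0$ depending only on $d,E_0,H_0$.

Choose $R$, $\Lambda>1$ and $\delta'>0$ so that each of

$$E_0/R^2,\qquad H_1/\log\Lambda,\qquad\delta'|X||B_R|$$

is at most $\underline m/4$. The set $\{|v|<R,\ \delta'\le F\le\Lambda\}$ then carries mass at least $\underline m/4$, so its measure is at least $\underline m/(4\Lambda)$. Thus

$$\big|\{F\ge\delta\}\cap(X\times B_{1/\delta})\big|\ge\delta \tag{7.2}$$

for some $\delta=\delta(d,\underline m,E_0,H_0)>0$.

We may assume $\tau\le1$, and we regard functions on the torus as periodic functions on $\mathbb R^d$. Given $t\in[\tau,T)$, we apply Theorem 1 on the time interval $[t-\tau,t)$ with waiting time $\tau/2$, and reach time $t$ by continuity.

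For Corollary 2, let $K$ be a closed fundamental cell and $\Omega$ an open ball containing it. Condition (1.3) holds by periodicity, and (7.2) with $X=\mathbb T^d$ gives (I).

For Corollary 3, translate the given point $x$ to the origin and take $\Omega=B_1$ and $K=\{0\}$. Since $\kappa\le2$, we have $\mathcal M\le1+M_0+E_0$. Applying (7.2) with $X$ a point gives (II).

In both cases the data do not depend on $t$, $x$ or $T$. ∎

## References

[ADVW] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, *Arch. Ration. Mech. Anal.* 152 (2000).

[BD] F. Bouchut, L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, *Rev. Mat. Iberoam.* 14 (1998).

[Br] M. Briant, Instantaneous filling of the vacuum for the full Boltzmann equation in convex domains, *Arch. Ration. Mech. Anal.* 218 (2015).

[CCV] L. Caffarelli, C. H. Chan, A. Vasseur, Regularity theory for parabolic nonlinear integral operators, *J. Amer. Math. Soc.* 24 (2011).

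[Ca] T. Carleman, Sur la théorie de l'équation intégrodifférentielle de Boltzmann, *Acta Math.* 60 (1933).

[GIMV] F. Golse, C. Imbert, C. Mouhot, A. Vasseur, Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 19 (2019).

[HJKLP] L. He, J.-C. Jiang, J.-I. Kim, D. Lee, S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.

[HST] C. Henderson, S. Snelson, A. Tarfulea, Self-generating lower bounds and continuation for the Boltzmann equation, *Calc. Var. PDE* 59 (2020); arXiv:2005.13668.

[IMS] C. Imbert, C. Mouhot, L. Silvestre, Gaussian lower bounds for the Boltzmann equation without cutoff, *SIAM J. Math. Anal.* 52 (2020); arXiv:1903.11278.

[IS1] C. Imbert, L. Silvestre, The weak Harnack inequality for the Boltzmann equation without cut-off, *J. Eur. Math. Soc.* 22 (2020).

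[IS2] C. Imbert, L. Silvestre, Global regularity estimates for the Boltzmann equation without cut-off, *J. Amer. Math. Soc.* 35 (2022).

[Li] P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications, I, *J. Math. Kyoto Univ.* 34 (1994).

[Mo] C. Mouhot, Quantitative lower bounds for the full Boltzmann equation, Part I: Periodic boundary conditions, *Comm. PDE* 30 (2005).

[MV] C. Mouhot, C. Villani, Regularity theory for the spatially homogeneous Boltzmann equation with cut-off, *Arch. Ration. Mech. Anal.* 173 (2004).

[PW] A. Pulvirenti, B. Wennberg, A Maxwellian lower bound for solutions to the Boltzmann equation, *Comm. Math. Phys.* 183 (1997).

[Se1] D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018); arXiv:1705.00331.

[Se2] D. Serre, Mixed determinants, compensated integrability and new a priori estimates in gas dynamics, arXiv:2302.06234.

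[Si] L. Silvestre, A new regularization mechanism for the Boltzmann equation without cut-off, *Comm. Math. Phys.* 348 (2016).

[Su] J.-K. Su, Quantitative lower bound for solutions to the Boltzmann equation in non-convex domains, arXiv:2505.03396.
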